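\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{A short proof of Kumchev's bounds for Weyl sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L07; Secondary 11L15, 11L20.}


\begin{document}

\maketitle

\section{Introduction}

Let $\Lambda$ be von Mangoldt's function, and put $e(z)=e^{2\pi iz}$. The subject of this note is the sum
\[
  f_k(\alpha;x,y)=\sum_{x<n\le x+y}\Lambda(n)e(\alpha n^k),
\]
with $k\ge3$ and $y=x^\theta$, which arises in the Waring--Goldbach problem with almost equal summands. The major arcs $\mathfrak M(P)$ consist of those real $\alpha$ for which one can find integers $a,q$ with
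\[
  1\le q\le P,\quad (a,q)=1,\quad |q\alpha-a|\le Px^{-k+2(1-\theta)},
\]
and the minor arcs $\mathfrak m(P)$ consist of all other real numbers. Liu, L\"u and Zhan \cite{LLZ} estimated $f_k$ on the major arcs by multiplicative methods. Kumchev \cite[Theorems 2 and 3]{Ku11} combined their result with an extension of his work on long sums \cite{Ku06} to arrive at the next two theorems. Our purpose is to prove them more simply.

\begin{theorem}\label{th1}
  Let $k=3$, $4/5<\theta\le1$ and
  \[
    0<\rho\le\min\left(\tfrac1{14}(2\theta-1),\tfrac1{30}(14\theta-11),\tfrac16(5\theta-4)\right).
  \]
  For every $\eps>0$, one has
  \begin{equation}\label{main}
    \sup_{\alpha\in\mathfrak m(P)}\big|f_k(\alpha;x,x^\theta)\big|
    \ll x^{\theta-\rho+\eps}+x^{\theta+\eps}P^{-1/2}.
  \end{equation}
\end{theorem}

\begin{theorem}\label{th2}
  Let $k\ge4$ and $K=\min(2^{k-1},2k(k-2))$. The bound \eqref{main} holds whenever $1-(k+2)^{-1}<\theta\le1$ and
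  \[
    0<\rho\le\min\left(\tfrac1{6K}(3\theta-1),\tfrac16((k+2)\theta-(k+1))\right).
  \]
\end{theorem}

Wei and Wooley \cite{WW} and Huang \cite{Hua} later adapted Kumchev's method to shorter intervals, with smaller savings when $\theta$ is near $1$. Matom\"aki and Shao \cite{MS} obtained logarithmic savings for all $\theta>2/3$. For $k=3$ and $\theta=1$, Zhao \cite{Zh} replaced $1/14$ by $1/12$.

We keep Kumchev's general plan, which is to apply Heath-Brown's identity and to bound an inner Weyl sum in each piece. The difficulty is to average that bound over the outer variables. In \cite{Ku11}, this is done by two separate chains of Diophantine approximations, supported by estimates of Kawada and Wooley \cite{KW} and a counting lemma of Baker and Harman \cite{BH}. We replace all of this by Lemma \ref{lav}, which rests on one observation: the good rational approximations are lattice points in a thin parallelogram, so they are either few or collinear. We also dispense with the theorem of Liu, L\"u and Zhan. Once all variables are coprime to $q$, the term $P^{-1/2}$ comes from Vinogradov's classical device of completing a bilinear sum, and no $L$-functions are needed. Apart from Heath-Brown's identity, we quote only the standard facts about ordinary Weyl sums in Lemma \ref{lquote}.

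Our statements are those of the arXiv version of \cite{Ku11}. Condition (4.8) there forces $\theta>1-(2k+4)^{-1}$, so that argument, as written, does not appear to cover the whole stated range. The proof below does. It also shows that the term $\frac16(5\theta-4)$ in Theorem~\ref{th1} can be omitted.

\begin{notation}
  We take $x$ to be large. The small positive number $\eps$ may change from line to line, and implied constants may depend on $k$, $\theta$, $\rho$ and $\eps$. By $m\sim M$ we mean $M<m\le2M$, and $\|z\|$ is the distance from $z$ to $\mathbb Z$. A star on a sum restricts its variables to integers coprime to $q$.
\end{notation}

\section{Auxiliary results}

For all $k\ge3$, put
\[
  K=\min\big(2^{k-1},2k(k-2)\big),\qquad
  J=\begin{cases}k&\text{if }k\le7,\\ k(k-1)+1&\text{if }k\ge8.\end{cases}
\]
Thus $K>k$, and $K=2^{k-1}$ when $k\le7$. We measure rational approximation at scale $X>0$ by the height
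\[
  h(\beta,X)=\min_{r\in\mathbb N}\max\big(r,X\|r\beta\|\big).
\]
Directly from the definition, for real $c\ge1$ and $t\in\mathbb N$,
\begin{equation}\label{height}
  h(\beta,X)\le h(\beta,cX)\le c\,h(\beta,X),\qquad h(\beta,tX)\le t\,h(t\beta,X).
\end{equation}
We shall often use the elementary bound
\begin{equation}\label{roots}
  \#\{n\bmod d: n^k\equiv c\pmod d\}\ll d^\eps\qquad\text{when }(c,d)=1.
\end{equation}
Also, if $I\subseteq(N,2N]$ is an interval of length $O(H)$, integration by parts gives
\begin{equation}\label{int}
  \int_Ie(\gamma z^k)\,dz\ll\frac H{1+HN^{k-1}|\gamma|}.
\end{equation}

\begin{lemma}\label{lquote}
  Let $H$ be large, $L\le H$, and $G=\sum_{1\le n\le L}e(\alpha_kn^k+\dots+\alpha_1n)$.
  \begin{enumerate}
    \item[(a)] If $|G|=H/W$ with $W\le H^{2^{1-k}-\eps}$, then there is a natural number $r\le W^kH^\eps$ such that $\|r\alpha_j\|\le W^kH^{\eps-j}$ for $1\le j\le k$.
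    \item[(b)] If $2\le j\le k$, $(b,r)=1$ and $|\alpha_j-b/r|\le r^{-2}$, then
    \[
      G\ll H^{1+\eps}\big(r^{-1}+H^{-1}+rH^{-j}\big)^{1/(k(k-1))}.
    \]
    \item[(c)] If $(b,r)=1$, $\beta=b/r+\gamma$ and $I\subseteq(0,2N]$ is an interval, then
    \[
      \sum_{n\in I}e(\beta n^k)\ll r^{-1/k}\bigg|\int_Ie(\gamma z^k)\,dz\bigg|+r^{1/2+\eps}\big(1+N^k|\gamma|\big)^{1/2}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $H=L$, part (a) is Baker's form of Weyl's inequality \cite[Theorem 5.1]{Ba} (see also \cite[Lemma 2.6]{BCS}), and part (b) is the usual consequence of Vinogradov's mean value theorem \cite[Theorem 5]{Bo}. Both statements only become weaker as $H$ increases. Part (c) follows from \cite[Theorems 4.1 and 4.2]{Va}.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.2]{Ku11} and \cite[Lemma 1]{Hua}. The idea of comparing successive coefficients of a shifted monomial appears in \cite{Da} and \cite{MS}.

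\begin{lemma}\label{lweyl}
  Let $0<H\le N\ll x$, $1\le q\le x^k$ and $V\ge1$, and suppose that $V^K\ll H$ and $V^JN\ll H^2$. If $I\subseteq(N,2N]$ is an interval of length $O(H)$, then
  \[
    \sums_{n\in I}e(\beta n^k)\ll x^\eps H\big(V^{-1}+h(\beta,HN^{k-1})^{-1/k}\big).
  \]
\end{lemma}

\begin{proof}
  First let $q=1$. We may assume that $H$ is large and that $I=(n_0,n_0+L]$, with integers $n_0\asymp N$ and $L\le H$. Fix $\eps$, and write the modulus of the sum as $H/W$. We may also assume that $W\le VH^{-2\eps}$, so that $W^JN\le H^{2-3\eps}$. It suffices to prove that $h(\beta,HN^{k-1})\ll W^kH^\eps$. The coefficients of $\beta(n_0+n)^k$ are $\alpha_j=\binom kj\beta n_0^{k-j}$.

  Suppose that $k\le7$, and put $R=W^kH^\eps$. Multiplying the integer in Lemma \ref{lquote}(a) by $k!$, we get $r\ll R$ with $\|r\beta n_0^{k-j}\|\ll RH^{-j}$ for $1\le j\le k$. When $j\ge2$, we have $n_0\|r\beta n_0^{k-j}\|\ll RNH^{-2}=o(1)$, and therefore $\|r\beta n_0^{k-j+1}\|=n_0\|r\beta n_0^{k-j}\|$. Hence
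  \[
    n_0^{k-1}\|r\beta\|=\|r\beta n_0^{k-1}\|\ll R/H,
  \]
  as required.

  Suppose that $k\ge8$, and put $R=W^{k(k-1)}H^\eps$. Then $RWN\le H^{2-2\eps}$, and so $R\le H$. For $2\le j\le k$, Dirichlet's theorem gives coprime $b_j,r_j$ with $1\le r_j\le H^j/R$ and $|r_j\alpha_j-b_j|\le RH^{-j}$. Lemma \ref{lquote}(b), with $\eps/k^2$ in place of $\eps$, shows that $r_j\le R$. Put $s_j=\binom kjr_j$. For $3\le j\le k$, eliminating $\beta$ gives
  \[
    b_js_{j-1}n_0-b_{j-1}s_j\ll R^2NH^{-3}=o(1).
  \]
  So the fractions $b_j/(s_jn_0^{k-j})$ have a common value $b/r$, in lowest terms. Taking $j=k$ shows that $r\le R$, and taking $j=2$ shows that $\gamma=\beta-b/r\ll RH^{-2}N^{2-k}$. The last term in Lemma \ref{lquote}(c) is now $O(R^{1+\eps}N/H)=o(H/W)$. By \eqref{int}, it follows that $r^{1/k}(1+HN^{k-1}|\gamma|)\ll W$, which again suffices.

  For general $q$, M\"obius inversion leaves the sums $\sum_{dn\in I}e(\beta d^kn^k)$ with $d\mid q$. When $d>V$, such a sum is trivially $O(H/V)$. Otherwise we apply the case $q=1$ with $H/d$, $N/d$, $V/d$, and use the last inequality in \eqref{height} with $t=d^k$.
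\end{proof}

Hu's recent preprint \cite{Hu} extends Lemma \ref{lquote}(a) to the exponent $1/(k(k-1))$. With that result, the argument for $k\le7$ would serve for all $k$.

We come to the averaging lemma. Counting solutions of $|\ell\beta-b|\le\eta$ as lattice points is a familiar technique (compare \cite{HB88}). Here we apply it to the product of a multiplier $t$ and the denominator attached to $\beta t$.

\begin{lemma}\label{lav}
  Let $X>0$ and $1\ll T\le x^{O(1)}$, $1\le V\le x^{O(1)}$. Let $\mathcal T$ be a multiset of natural numbers $t\asymp T$, each occurring $O(x^\eps)$ times. Suppose that, for each $d\in\mathbb N$, at most $Ad^{-1/k}+B$ of its members are divisible by $d$, where $A,B\ge0$. Then, for all real $\beta$,
  \[
    \sum_{t\in\mathcal T}h(\beta t,X)^{-1/k}\ll
    x^\eps\big(Ah(\beta,TX)^{-1/k}+AV^{-1}+B+V^{2k-1}TX^{-1}\big).
  \]
\end{lemma}

\begin{proof}
  The terms with $h(\beta t,X)>V^k$ contribute at most $(A+B)/V$. It remains to bound $R^{-1/k}|\mathcal T_R|$ for $1\le R\le2V^k$, where $\mathcal T_R$ consists of the $t$ with $R/2<h(\beta t,X)\le R$. For each such $t$, choose integers $r,b$ with $1\le r\le R$ and $|rt\beta-b|\le R/X$. The points $(rt,b)$ and the origin lie in a parallelogram of area $O(R^2T/X)$. By the divisor bound, each point comes from $O(x^\eps)$ members of $\mathcal T_R$.

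  A plane convex set containing $n$ lattice points, not all collinear, has area at least $(n-2)/2\ge n/6$, as one sees by triangulating. So, unless our points lie on one line through the origin,
  \[
    R^{-1/k}|\mathcal T_R|\ll x^\eps R^{2-1/k}T/X\ll x^\eps V^{2k-1}T/X.
  \]

  If they do lie on such a line, all the ratios $b/(rt)$ equal one reduced fraction $a_0/q_0$, with $q_0\ll RT$. Given $t\in\mathcal T_R$, put $d=(q_0,t)$. Since $q_0\mid rt$, we have
  \[
    q_0\le dr\le dR,\qquad |q_0\beta-a_0|=\frac{q_0}{rt}|rt\beta-b|\ll\frac{dR}{TX}.
  \]
  Thus $t$ is a multiple of a divisor $d$ of $q_0$ with $d\gg h(\beta,TX)/R$. Summing the hypothesis over these divisors gives $R^{-1/k}|\mathcal T_R|\ll x^\eps(Ah(\beta,TX)^{-1/k}+B)$.
\end{proof}

\section{Multilinear Weyl sums}

From now on, $\alpha$ is fixed and
\[
  y=x^\theta,\quad \delta=y/x,\quad Z=x^\rho,\quad \mathcal I=(x,x+y],\quad \Xi=h(\alpha,\delta^2x^k).
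\]
Let the minimum defining $\Xi$ be attained at $r=q$, and let $a$ be an integer nearest to $q\alpha$. By minimality, $(a,q)=1$ and $q\le x^k$. We write
\[
  \alpha=a/q+\lambda,\qquad F=\max(1,\delta^2x^k|\lambda|),\qquad\text{so that }\Xi=qF.
\]
If $t$ is an integer and $\lambda tz^k$ varies by $O(\Delta)$ on an interval $I\subset(0,\infty)$, then comparing sum and integral in each residue class gives
\begin{equation}\label{euler}
  \sums_{m\in I}e(\alpha tm^k)=\frac1q\sums_{c\bmod q}\int_Ie\big((ac^k/q+\lambda z^k)t\big)\,dz+O\big(q(1+\Delta)\big).
\end{equation}

\begin{lemma}\label{lII}
  Suppose that $MN\asymp x$, $N\ll M$, and
  \begin{equation}\label{condII}
    \delta N\gg Z^2,\qquad \delta M\gg Z^{2K},\qquad \delta^2M\gg Z^{2J}.
  \end{equation}
  If $|\xi_m|\le1$ and $|\eta_n|\le1$, then
  \[
    \sums_{\substack{m\sim M,\ n\sim N\\ mn\in\mathcal I}}\xi_m\eta_ne\big(\alpha(mn)^k\big)
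    \ll yx^\eps\big(Z^{-1}+\Xi^{-1/2}\big).
  \]
\end{lemma}

\begin{proof}
  By Cauchy's inequality, it is enough to show that
  \begin{equation}\label{goal}
    \Sigma:=\sums_{n_1,n_2\sim N}\eta_{n_1}\overline{\eta_{n_2}}\sums_{m\in I(n_1,n_2)}e(\alpha tm^k)
    \ll x^\eps\delta^2MN^2\big(Z^{-2}+\Xi^{-1}\big),
  \end{equation}
  where $t=n_1^k-n_2^k$ and $I(n_1,n_2)=\{z\in(M,2M]:zn_1,zn_2\in\mathcal I\}$. This interval has length $O(\delta M)$, and it is empty unless $n_1-n_2\ll\delta N$. We keep only those $O(\delta N^2)$ pairs.

  \medskip\noindent
  \emph{Case 1:} $\Xi\ge Z^{2k}$. The diagonal contributes $O(\delta MN)$, which is acceptable. By symmetry and Lemma \ref{lweyl} with $V=Z^2$, it suffices to prove that
  \begin{equation}\label{pairs}
    \sum_{n_1>n_2}h(\alpha t,\delta M^k)^{-1/k}\ll x^\eps\delta N^2Z^{-2}.
  \end{equation}
  Consider the pairs with $t\sim T$, where $T\ll\delta N^k$. They satisfy $n_1-n_2\ll D$, with $D=TN^{1-k}$. Each value of $t$ occurs $O(x^\eps)$ times, since $n_1-n_2$ divides $t$ and then determines the pair.

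  To count the pairs with $d\mid t$, write $g=(n_1,n_2)$, $n_i=gl_i$ and $d'=d/(d,g^k)$. Then $l_1^k\equiv l_2^k\pmod{d'}$ and $(l_2,d')=1$. Also $gd'\ge(g^kd')^{1/k}\ge d^{1/k}$. By \eqref{roots}, the number of pairs is
  \[
    \ll x^\eps\sum_{g\le2N}\frac Ng\Big(\frac D{gd'}+1\Big)\ll x^\eps\big(NDd^{-1/k}+N\big).
  \]
  Lemma \ref{lav} with $V=Z^2$ therefore bounds the part of \eqref{pairs} with $t\sim T$ by
  \[
    x^\eps\Big(TN^{2-k}\big(h(\alpha,T\delta M^k)^{-1/k}+Z^{-2}\big)+N+Z^{4k-2}T(\delta M^k)^{-1}\Big).
  \]
  This increases with $T$, by \eqref{height}, so it is
  \[
    \ll x^\eps\big(\delta N^2(\Xi^{-1/k}+Z^{-2})+N+Z^{4k-2}(N/M)^k\big).
  \]
  As $N\ll M$, $Z^2\ll\delta N$ and $Z^{4k}\ll\delta^2M^2$, we obtain \eqref{pairs}.

  \medskip\noindent
  \emph{Case 2:} $\Xi<Z^{2k}$. Apply \eqref{euler}, with $\Delta=F$, to the sums over $m$ in \eqref{goal}. The errors total $O(\delta N^2\Xi)$, which is acceptable because $Z^{2k+2}\le Z^{2K}\ll\delta M$. The main terms add up to
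  \[
    \frac1q\sums_{c\bmod q}\int_M^{2M}\bigg|\sums_{\substack{n\sim N\\ zn\in\mathcal I}}\eta_ne\big((ac^k/q+\lambda z^k)n^k\big)\bigg|^2dz.
  \]
  By \eqref{roots}, we may replace $ac^k$ by a variable running over all residues modulo $q$, at the cost of a factor $q^\eps$. Orthogonality and \eqref{int} then give the bound
  \[
    q^\eps\sums_{\substack{n_1,n_2\sim N,\ n_1-n_2\ll\delta N\\ n_1^k\equiv n_2^k\ (\mathrm{mod}\ q)}}
    \frac{\delta M}{1+F|n_1-n_2|/(\delta N)}
    \ll x^\eps\delta MN\Big(1+\frac{\delta N}{qF}\Big),
  \]
  since, for each $n_2$, the variable $n_1$ lies in $O(q^\eps)$ classes modulo $q$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{lI}
  Let $s\le5$. Suppose that $\frac12\le M_1,\dots,M_s\le N$, $M_1\cdots M_sN\asymp x$, and
  \begin{equation}\label{condI}
    \delta N\gg Z^{\max(K,2k)},\qquad \delta^2N\gg Z^J.
  \end{equation}
  For each $\mathbf m=(m_1,\dots,m_s)$, let $I(\mathbf m)\subseteq(N,2N]$ be an interval of length $O(\delta N)$. Then
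  \[
    S:=\sums_{m_1\sim M_1,\dots,m_s\sim M_s}\bigg|\sums_{n\in I(\mathbf m)}e\big(\alpha(m_1\cdots m_sn)^k\big)\bigg|
    \ll yx^\eps\big(Z^{-1}+\Xi^{-1/2}\big).
  \]
\end{lemma}

\begin{proof}
  By Lemma \ref{lweyl}, the inner sum is
  \[
    \ll x^\eps\delta N\big(Z^{-1}+h(\alpha(m_1\cdots m_s)^k,\delta N^k)^{-1/k}\big).
  \]
  The integers $m$ with $d\mid m^k$ are the multiples of a single integer, which is at least $d^{1/k}$. Thus Lemma \ref{lav} applies to $\{m^k:m\sim M_i\}$ with $T=M_i^k$, $A=2M_i$, $B=0$ and $V=Z$. If $X\gg\delta N^k$, then $Z^{2k-1}M_i^k/X\ll Z^{2k-1}M_i/(\delta N)\ll M_i/Z$, and so
  \[
    \sum_{m\sim M_i}h(\beta m^k,X)^{-1/k}\ll x^\eps M_i\big(Z^{-1}+h(\beta,M_i^kX)^{-1/k}\big)
  \]
  for all $\beta$. Using this for $m_1,\dots,m_s$ in turn, we get
  \[
    S\ll yx^\eps\big(Z^{-1}+h(\alpha,\delta x^k)^{-1/k}\big).
  \]

  We may therefore assume that $r<Z^k$ and $|r\alpha-b|<Z^k/(\delta x^k)$ for some $r\in\mathbb N$ and $b\in\mathbb Z$. Then $\Xi<Z^k$, and $|ar-bq|\le2Z^{2k}/(\delta^2x^k)<1$ by \eqref{condI}. Hence $b/r=a/q$, and $q(1+\delta x^k|\lambda|)\ll Z^k$.

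  Write $C(b)=\sum^*_{c\bmod q}e(bc^k/q)$. Since $C(bl^k)=C(b)$ for $(l,q)=1$, it follows from \eqref{roots} and orthogonality that, for $(b,q)=1$,
  \[
    \varphi(q)|C(b)|^2\ll q^\eps\sum_{b'\bmod q}|C(b')|^2\ll q^{1+2\eps}\varphi(q).
  \]
  Now apply \eqref{euler} with $t=(m_1\cdots m_s)^k$ and $\Delta=\delta x^k|\lambda|$. By \eqref{int}, each inner sum in $S$ is
  \[
    \ll\frac{q^{-1/2+\eps}\delta N}{1+\delta x^k|\lambda|}+Z^k\ll x^\eps\delta N\big(\Xi^{-1/2}+Z^{-1}\big).\qedhere
  \]
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Since $\alpha\in\mathfrak M(\Xi)$, we have $\Xi>P$ whenever $\alpha\in\mathfrak m(P)$. The terms of $f_k$ with $(n,q)>1$ contribute $O(\log x)$. So it is enough to prove that
\begin{equation}\label{final}
  \sums_{n\in\mathcal I}\Lambda(n)e(\alpha n^k)\ll yx^\eps\big(Z^{-1}+\Xi^{-1/2}\big).
\end{equation}
Put $\kappa=1-\theta$ and
\[
  (u,v,w)=\begin{cases}
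    \big(\frac1{14}(3+\kappa),\frac17(3+\kappa),\frac17(3+\kappa)\big)&\text{if }k=3,\\[2pt]
    \big(\frac15,\frac13,\frac25\big)&\text{if }k\ge4.
  \end{cases}
\]
In both cases $v\le\frac12$ and $w>\frac13$. We check at the end of the proof that
\begin{gather}
  2\rho+\kappa\le u,\qquad 2K\rho+\kappa\le1-v,\qquad 2J\rho+2\kappa\le1-v,\label{numII}\\
  \max(K,2k)\rho+\kappa\le w,\qquad J\rho+2\kappa\le w.\label{numI}
\end{gather}

For $n\le2x$, Heath-Brown's identity \cite[Lemma 1]{HB82} reads
\[
  \Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j
  \sum_{\substack{n=n_1\cdots n_{2j}\\ n_1,\dots,n_j\le(2x)^{1/3}}}\mu(n_1)\cdots\mu(n_j)\log n_{2j}.
\]
It splits the sum in \eqref{final} into $O(\log^6x)$ sums over $n_i\sim N_i$, $(n_i,q)=1$, with $N_i\ge\frac12$ and $Y=\prod_i(2N_i)\asymp x$. Define $\nu_i\ge0$ by $2N_i=Y^{\nu_i}$, so that $\sum\nu_i=1$ and $N_i\asymp x^{\nu_i}$.

If some subsum of the $\nu_i$ lies in $[u,v]$, we merge the corresponding variables into $n$ and the others into $m$. The resulting coefficients are $O(x^\eps)$, and \eqref{numII} gives \eqref{condII}. After a split into $O(1)$ dyadic ranges, Lemma \ref{lII} yields the required bound.

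If the largest $\nu_i$ is at least $w$, then $n_i$ has weight $1$ or $\log n_i$, because $w>\frac13$. Here \eqref{numI} gives \eqref{condI} with $N=N_i$, and the required bound follows from partial summation and Lemma \ref{lI}.

A standard merging argument shows that one of these two cases occurs. Suppose not. As long as two of the numbers $\nu_i$ have sum at most $v$, replace them by that sum. At the end, each number lies in $[0,u)$ or in $(v,w)$, and any two have sum greater than $v$. For $k=3$ this is absurd, since $w=v=2u$. For $k\ge4$, let there be $i_1$ numbers in $[0,\frac15)$ and $i_2$ in $(\frac13,\frac25)$. As their total is $1$, we have $i_1+2i_2>5$, and so $\lfloor i_1/2\rfloor+i_2\ge3$. Pairing off the small numbers now shows that the total exceeds $1$, a contradiction.

It remains to verify \eqref{numII} and \eqref{numI}.

\medskip\noindent
\emph{Case 1:} $k=3$. Here $K=4$ and $J=3$, and the hypotheses give $14\rho+2\kappa\le1$ and $30\rho+14\kappa\le3$. The five inequalities are, in order,
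\[
  28\rho+13\kappa\le3,\quad 14\rho+2\kappa\le1,\quad 42\rho+15\kappa\le4,\quad 14\rho+2\kappa\le1,\quad 21\rho+13\kappa\le3.
\]
Each follows from one of the two hypotheses or from their sum.

\medskip\noindent
\emph{Case 2:} $k\ge4$. Here $K\ge2k$ and $J\le3K/5$, and the hypotheses are
\begin{equation}\label{hyp}
  2K\rho+\kappa\le\tfrac23,\qquad 6\rho+(k+2)\kappa\le1.
\end{equation}
In particular, $J\rho\le\frac15$. The first inequality in \eqref{numII} holds because
\[
  2\rho+\kappa=\tfrac1{15}(16\rho+\kappa)+\tfrac{14}{15}(\rho+\kappa)\le\tfrac2{45}+\tfrac7{45}=\tfrac15,
\]
and the second is part of \eqref{hyp}.

Next we show that $K\rho+\kappa\le\frac25$. If $\kappa\le\frac2{15}$, this follows from $K\rho+\kappa\le\frac13+\frac12\kappa$. If $\kappa>\frac2{15}$, then $k$ is $4$ or $5$, and $K\rho+\kappa\le\frac16K(1-(k+2)\kappa)+\kappa$. The right side decreases with $\kappa$, and at $\kappa=\frac2{15}$ it equals $\frac25$ or $\frac{14}{45}$, respectively.

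Finally, $J\rho+2\kappa$ equals $2(2\rho+\kappa)$ when $k=4$. It is at most $\frac5{48}+\frac27$ when $5\le k\le7$, and at most $\frac15+\frac2{10}$ when $k\ge8$. Hence $J\rho+2\kappa\le\frac25$, which completes \eqref{numI}. Adding $J\rho\le\frac15$ gives the last inequality in \eqref{numII}. \qed

\end{document}
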